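\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mc{D}}
\newcommand{\M}{\mc{M}}
\newcommand{\A}{\mc{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\br}{\mathbf{b}}
\newcommand{\simp}{\Delta^{\circ}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{ejs}[thm]{Examples}

\begin{document}

\title{Triangulated structures on diagrams in a stable simplicial descent category}
\author{Claude}
\date{Autonomous unpublished manuscript}
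\maketitle

\begin{abstract}
Rodr\'iguez Gonz\'alez proved that the homotopy category of a stable simplicial descent category $\D$ is triangulated. She extended this to the diagram categories $(I,\D)$ when the suspension can be inverted before localizing. We determine the categories $I$ for which that assumption can be removed. The category $Ho(I,\D)$ is triangulated for every stable $\D$ if and only if, in a skeleton of $I$, each object is the target of finitely many morphisms and each endomorphism $f$ satisfies $f^n=f^{n+1}$ for some $n$. For additive $\D$ the first condition suffices, so finite groups are allowed. For $\D$ with exact coproducts of fewer than $\kappa$ objects, $\kappa$ regular and uncountable, the exact condition is that each object be the target of fewer than $\kappa$ morphisms.
\end{abstract}

\section*{Introduction}

A triangulated category obtained by localizing a category $\D$ is usually one member of a family, formed by the homotopy categories $Ho(I,\D)$ of diagrams in $\D$. This family is the subject of Grothendieck's theory of derivators. It is natural to ask whether the stability of $\D$ is enough to make all its members triangulated.

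For simplicial descent categories, the main theorem of \cite{R1} says that $Ho\D$ is triangulated as soon as the suspension $\Sigma$ is an equivalence of $Ho\D$. Its extension to diagrams \cite[Corollary 5.4]{R1} needs more. Either $\Sigma$ is an equivalence of $\D$ itself or, as explained after that corollary, it has an inverse defined on $\D$ up to zigzags of natural equivalences. The difficulty is that desuspensions of the objects of a diagram need not form a diagram.

The later paper \cite{R2} replaces $\D$ by a Brown category of cofibrant objects, and \cite{R3} constructs homotopy left Kan extensions when $\D$ has all exact coproducts. Through \cite{R2}, Cisinski's approximation theory \cite{C} gives the stability of $(I,\D)$ for finite direct categories $I$. That theory also treats arbitrary $I$ when all homotopy colimits are available, which the axioms of \cite{R1} do not require.

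Here we find the exact range of $I$. We assume that $I$ is skeletal. It is \emph{lower finite} if each object is the target of finitely many morphisms, and \emph{aperiodic} if each endomorphism $f$ satisfies $f^n=f^{n+1}$ for some $n$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For a small category $I$ the following are equivalent.
\begin{enumerate}
\item[(i)] $(I,\D)$ is stable for every stable simplicial descent category $\D$.
\item[(ii)] $Ho(I,\D)$ admits a triangulated structure for every such $\D$.
\item[(iii)] $Ho(I,\D)$ is additive for every such $\D$.
\item[(iv)] $I$ is lower finite and aperiodic.
\end{enumerate}
If $\D$ ranges over the stable categories with exact coproducts of fewer than $\kappa$ objects, $\kappa$ regular and uncountable, then (i)--(iii) are equivalent to: each object of $I$ is the target of fewer than $\kappa$ morphisms.}

\medskip
The implication (iv)$\Rightarrow$(ii) for the one-point category is the theorem of \cite{R1}. The converse shows that naturality with respect to all diagram categories does need a hypothesis beyond stability. It already fails for the group of order two. This failure does not occur in additive categories.

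\medskip
\noindent\textbf{Theorem \ref{additive}.} \textit{If $\D$ is additive and stable, then $Ho(I,\D)$ is triangulated for every lower finite $I$, and in particular for every finite category.}

\medskip
Section 1 collects the results we quote. Section 2 gives two criteria for stability. In section 3 we use the simple functor to exhibit $I$-diagrams as a retract of diagrams of a simpler shape. Section 4 treats the additive case. Section 5 constructs the counterexamples, whose homotopy categories are ordinary derived categories.

Several ideas are borrowed. The induction in section 2 and the subdivision in section 3 adapt standard arguments for cofibration categories \cite{C,RB}. Enlarging $I$ by cyclic presheaves imitates Auslander's construction of algebras of finite global dimension \cite{A2}, and section 4 uses his coherent functors \cite{A1}. Sato \cite{S} showed that finite Reedy categories are localizations of finite direct ones. The category $K$ of proposition \ref{groups} plays the same role, with a different construction.

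\section{Simplicial descent categories}

We write $\simp\D$ for the simplicial objects of $\D$, and $c$ for the constant functor. Localizations are formed in a larger universe when necessary.

\begin{defi}[{\cite[1.1, 5.1]{R1}}]
A \emph{simplicial descent category} consists of a category $\D$, a class $\E$ of \emph{equivalences} and a functor $\s:\simp\D\to\D$, subject to the following axioms.
\begin{enumerate}
\item[(S1)] $\D$ has finite coproducts, an initial object $0$ and a final object $\ast$.
\item[(S2)] $\E$ is saturated and closed under finite coproducts.
\item[(S3)] $\s$ preserves finite coproducts up to equivalence.
\item[(S4)] On bisimplicial objects, there is an isomorphism $\mu$ in the localized functor category from the simple of the diagonal to the iterated simple.
\item[(S5)] There is a split natural equivalence $\lambda:\s c\to Id$, compatible with $\mu$.
\item[(S6)] $\s$ takes degreewise equivalences to equivalences.
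\item[(S7)] $f\in\E$ if and only if $\s C(cf)\to\ast$ is in $\E$, where $C$ is the simplicial cone.
\item[(S8)] $\s^{-1}\E$ is invariant under reversal of the simplicial order.
\end{enumerate}
The suspension $\Sigma A$ is the simple of the simplicial double mapping cylinder of $\ast\leftarrow cA\to\ast$. We call $\D$ \emph{stable} if $\Sigma$ is an equivalence of $Ho\D=\D[\E^{-1}]$.
\end{defi}

\begin{defi}
Let $\kappa$ be an infinite regular cardinal. We call $\D$ \emph{$\kappa$-closed} if (S1)--(S3) hold for coproducts of fewer than $\kappa$ objects. This is the meaning of `exact coproducts' above. A skeletal category is \emph{lower $\kappa$-small} if each object is the target of fewer than $\kappa$ morphisms.
\end{defi}

Every $\D$ is $\aleph_0$-closed. The category $(I,\D)$ of functors $I\to\D$ is a simplicial descent category, with objectwise structure.

\begin{thm}[{\cite[2.6, 2.8, 5.2--5.4]{R1}}]\label{source}\mbox{}
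\begin{enumerate}
\item[(a)] Every morphism of $Ho\D$ has the form $w^{-1}f$ with $w\in\E$, and $\D\to Ho\D$ preserves finite coproducts.
\item[(b)] If $\D$ is stable, then $0\to\ast$ is in $\E$ and the cofiber sequences make $Ho\D$ triangulated. Restriction functors between stable diagram categories induce triangulated functors.
\end{enumerate}
\end{thm}

Let $\A$ have finite coproducts. A saturated class $\W$ in $\simp\A$, closed under finite coproducts, is \emph{$\Delta$-closed} \cite{V} if it contains
\begin{itemize}
\item the simplicial homotopy equivalences, and
\item the diagonal of each bisimplicial map whose rows, or whose columns, are all in $\W$.
\end{itemize}
A \emph{termwise coprojection} is a simplicial map which in each degree is the inclusion of a summand of a coproduct.

\begin{thm}[{\cite[\S\S4--5]{R2}}]\label{brown}\mbox{}
\begin{enumerate}
\item[(a)] If $\W$ is $\Delta$-closed, then $\simp\A$ is a category of cofibrant objects, with equivalences $\W$ and the termwise coprojections as cofibrations.
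\item[(b)] For a simplicial descent category, $\s^{-1}\E$ is $\Delta$-closed. The functors $\s$ and $c$ between $(\simp\D,\s^{-1}\E)$ and $(\D,\E)$ are mutually inverse up to zigzags of natural equivalences.
\end{enumerate}
\end{thm}

The axioms of \cite{R2} follow from those above. They ask that $\s$ invert the inclusion of an end of the cylinder of $cA$, which is \cite[Lemma 1.7]{R1}. They also ask that $\mu$ be a zigzag of natural equivalences, which follows from theorem \ref{source}(a) for a functor category.

We use two standard properties of categories of cofibrant objects \cite{Br,RB}. Equivalences are preserved by pushout along cofibrations. In the pointed case, arrows that are isomorphic in the homotopy category have isomorphic cones there. A functor is \emph{exact} if it preserves the initial object, cofibrations, equivalences and pushouts along cofibrations.

\begin{thm}[{\cite[Th\'eor\`eme 3.19]{C}}]\label{approx}
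An exact functor $F$ between categories of cofibrant objects with saturated equivalences induces an equivalence of homotopy categories if and only if it reflects equivalences and satisfies:
\begin{enumerate}
\item[(Ap)] for every $FA\to Y$ there are a map $A\to B$ and equivalences $FB\to Z\leftarrow Y$ such that the two composites $FA\to Z$ agree.
\end{enumerate}
\end{thm}

\begin{lema}\label{model}
Let $\D$ be stable and $\kappa$-closed. There is a category $\A$ with a zero object and coproducts of fewer than $\kappa$ objects, additive if $\D$ is, and there is a $\Delta$-closed class $\W$ in $\M=\simp\A$, closed under these coproducts, with the following property. For every $I$, the category $(I,\D)$ is stable if and only if $\Sigma=S^1\wedge-$ is an equivalence of $Ho(I,\M)$, where $S^1=\Delta[1]/\partial\Delta[1]$.
\end{lema}

\begin{proof}
Let $\A$ be the full subcategory of $\ast/\D$ on the objects $A_+=\ast\sqcup A$. Its coproducts are $\bigvee(A_t)_+=(\coprod A_t)_+$. Let $\W$ be the inverse image of $\s^{-1}\E$.

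Each $A\to A_+$ is in $\E$, because $0\to\ast$ is. By 2-out-of-3, so are the maps $\coprod X_t\to\bigvee X_t$ and $X_+\to X$ for objects of $\A$. Hence $\W$ is $\Delta$-closed and closed under coproducts. Moreover $(-)_+$ and the forgetful functor are inverse up to natural equivalences.

By theorem \ref{brown}(b), $A\mapsto cA_+$ and $\s$ induce inverse equivalences between $Ho(I,\D)$ and $Ho(I,\M)$. They identify the two suspensions. Indeed, the natural map from the cylinder of $\ast\leftarrow cA\to\ast$ to $S^1\wedge cA_+$ only folds $\ast\sqcup\ast$ onto $\ast$ in each degree.
\end{proof}

\section{Two criteria for stability}

In sections 2--4 we fix $\M=\simp\A$ as in lemma \ref{model}. We write $|X_\bullet|$ for the diagonal of a simplicial object of $\M$. The functor $\Sigma$ is exact, and it commutes with coproducts and with $|-|$. This accounts for all the compatibilities with $\Sigma$ needed below.

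\begin{defi}
A \emph{shape} is a small category $K$ or, if $\A$ is additive, a small $\Z$-linear category whose Hom groups are free. In the linear case diagrams are additive functors, and \emph{lower finite} means that $\bigoplus_jK(j,k)$ has finite rank for all $k$. We write $K(j,k)\otimes A$ for the copower in both cases. We call $(K,\M)$ \emph{stable} if $\Sigma$ is an equivalence of $Ho(K,\M)$.
\end{defi}

The objectwise equivalences of $(K,\M)=\simp(K,\A)$ form a $\Delta$-closed class, so theorem \ref{brown}(a) applies to it.

\begin{lema}\label{retract}
Let $\alpha:(L,\M)\to(K,\M)$, $\beta:(K,\M)\to(L,\M)$ and $\gamma:(L,\M)\to(L,\M)$ preserve equivalences and commute with $\Sigma$. Assume that $\beta\alpha\cong Id\vee\gamma$ on $Ho(L,\M)$, compatibly with $\Sigma$. If $(K,\M)$ is stable, so is $(L,\M)$.
\end{lema}

\begin{proof}
In the homotopy categories, the map $\Hom(X,Y)\to\Hom(\Sigma X,\Sigma Y)$ is a retract of the bijection $\Hom(\alpha X,\alpha Y)\to\Hom(\Sigma\alpha X,\Sigma\alpha Y)$. So $\Sigma$ is fully faithful on $Ho(L,\M)$. Since it commutes with cones, its essential image is closed under cones.

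This image contains $\beta\alpha X\cong X\vee\gamma X$, because $\alpha X$ is a suspension. It therefore contains the cone of the endomorphism $0\vee1$, which is $X\vee\Sigma X$. Finally it contains the cone of $\Sigma X\to X\vee\Sigma X$, which is $X$.
\end{proof}

\begin{prop}\label{triangular}
Let $K$ be a lower finite shape with a function $\deg:\mathrm{Ob}\,K\to\mathbb{N}$. Assume that $K(j,k)$ is empty (zero in the linear case) whenever $j\ne k$ and $\deg j\ge\deg k$. If $(\End(k),\M)$ is stable for every $k$, then $(K,\M)$ is stable.
\end{prop}

\begin{proof}
Call a diagram in $\A$ \emph{free} if it is isomorphic to some $\bigvee_jK(j,-)\otimes A^j$. This coproduct is finite at each object. The bar construction
\[
\br X=\Big|\,q\mapsto\bigvee_{j_0,\dots,j_q}K(j_q,-)\otimes K(j_{q-1},j_q)\otimes\dots\otimes K(j_0,j_1)\otimes X(j_0)\Big|
\]
is termwise free. The map $\br X\to X$ is an equivalence, since at each object there is an extra degeneracy. So we may work in the category of termwise free diagrams, which is a category of cofibrant objects by theorem \ref{brown}(a). There $\Sigma$ reflects equivalences, and we must check (Ap).

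A \emph{free extension} is a termwise coprojection with free complements. In $(\End(k),\M)$ any map $A\to B$ factors as a free extension followed by an equivalence, through the double mapping cylinder of $A\leftarrow\br A\to\br B$. Consequently, in condition (Ap) for $\Sigma$ on $(\End(k),\M)$ we can take $A\to B$ and $Y\to Z$ to be free extensions. To achieve this, factor first $A\to B$ and then $\Sigma B\sqcup_{\Sigma A}Y\to Z$.

Let $\deg k=n$, and let $X$ be a termwise free diagram on the objects of degree $<n$. The value $L_kX\in(\End(k),\M)$ of its left Kan extension exists. It is given termwise by $\bigvee_{\deg j<n}K(j,k)\otimes A^j$. Extending $X$ to degree $n$ amounts to choosing maps $L_kX\to X(k)$ in $(\End(k),\M)$. The result is termwise free exactly when these maps are free extensions.

The functor $L_k$ preserves equivalences. Indeed, $L_k\br$ does by the formula above. Also $L_k\br X\to L_kX$ is an equivalence, because the bar resolution of each free diagram $X_m$ has an extra degeneracy in the category of free diagrams.

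Now let $\Sigma A\to Y$ be a map of termwise free $K$-diagrams. Suppose that $B$, $Z$ and the maps required by (Ap) have been defined in degrees $<n$. For $\deg k=n$ put
\[
A'=A(k)\sqcup_{L_kA}L_kB,\qquad Y'=Y(k)\sqcup_{L_kY}L_kZ .
\]
These are free extensions of $L_kB$ and $L_kZ$. The map $Y(k)\to Y'$ is an equivalence, being the pushout of $L_kY\to L_kZ$ along a cofibration. Apply the refined form of (Ap) to the induced map $\Sigma A'\to Y'$. It gives free extensions $A'\to B(k)$ and $Y'\to Z(k)$, the second an equivalence, together with a compatible equivalence $\Sigma B(k)\to Z(k)$. This completes the induction.
\end{proof}

\section{Stable diagram categories}

For a category $C$ with fewer than $\kappa$ morphisms and $Z:C\to\M$, put as in \cite{V,R3}
\[
\hocolim_CZ=\Big|\,q\mapsto\bigvee_{c_0\to\dots\to c_q}Z(c_0)\Big| .
\]
Let $u:K\to J$ be a functor whose comma categories $u/j$ have fewer than $\kappa$ morphisms. Set $(u_!X)(j)=\hocolim_{u/j}X$. The functor $u_!$ preserves equivalences and commutes with $\Sigma$, and there is a natural map $\varepsilon:u_!u^*Y\to Y$.

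\begin{lema}\label{contract}
Assume that for each $j$ there are an object $t=(k,1_j)$ of $u/j$, endofunctors $T,T'$ of $u/j$ and natural transformations
\[
Id\xrightarrow{\ \eta\ }T\xleftarrow{\ \zeta\ }T'\xrightarrow{\ \xi\ }\mathrm{const}_t
\]
with $u\zeta$ invertible. Then $\varepsilon$ is an equivalence. Hence $(J,\M)$ is stable if $(K,\M)$ is.
\end{lema}

\begin{proof}
Let $C=u/j$ and let $Z$ be the restriction of $Y$ to $C$. The object $t$ gives $\iota:Y(j)\to\hocolim_CZ$ with $\varepsilon\iota=1$.

An endofunctor $S$ of $C$ and a map $\tau:Z\to ZS$ induce an endomorphism $(S,\tau)$ of $\hocolim_CZ$. A transformation $\theta:S\to S'$, viewed as a functor $C\times[1]\to C$, gives a simplicial homotopy from $(S,\tau)$ to $(S',Z\theta\circ\tau)$. Therefore, in $Ho\M$,
\[
1=(T,Z\eta)=(T',(Z\zeta)^{-1}Z\eta)=(\mathrm{const}_t,Z\xi\,(Z\zeta)^{-1}Z\eta).
\]
The last map is $\iota\varepsilon$, because $u\xi\,(u\zeta)^{-1}u\eta$ is the unique map to the final object of $J/j$. So $\varepsilon$ is an equivalence. Now apply lemma \ref{retract} with $\gamma=0$.
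\end{proof}

A presheaf of sets is \emph{cyclic} if it is a quotient of a representable one.

\begin{prop}\label{groups}
Let $I$ be lower finite. If $(\Aut(Q),\M)$ is stable for every cyclic presheaf $Q$ on $I$, then $(I,\M)$ is stable. The groups $\Aut(Q)$ are finite, and they are trivial if $I$ is aperiodic.
\end{prop}

\begin{proof}
Let $J$ be a skeleton of the category of cyclic presheaves that contains the representable ones. Each $Q\in J$ has a finite total number $\#Q$ of elements. A quotient of $I(-,a)$ can map to $Q$ only if $Q(a)\neq\emptyset$, and each $I(-,a)$ has finitely many quotients. So $J$ is lower finite.

The Yoneda embedding $v:I\to J$ has finite comma categories, and $v^*v_!=(Id_I)_!$. This functor is equivalent to the identity by lemma \ref{contract}, with $T=T'=Id$. By lemma \ref{retract} it suffices to prove that $(J,\M)$ is stable.

For $g:Q\to Q'$ put $\delta(g)=\#Q-\#\im g$. Then $\delta(g'g)\le\delta(g')+\delta(g)$, and $\delta(g)=0$ exactly when $g$ is injective. Let $N(Q)$ be the largest size of an object of $J$ that maps to $Q$. Define a category $K$ as follows.
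\begin{itemize}
\item Its objects are the pairs $(Q,n)$ with $Q\in J$ and $0\le n\le N(Q)-\#Q$.
\item Its morphisms $(Q,n)\to(Q',n')$ are the $g:Q\to Q'$ with $n+\delta(g)\le n'$.
\end{itemize}
The category $K$ is lower finite, and the projection $u:K\to J$ has finite comma categories.

Put $\deg(Q,n)=2n+\#Q$. A morphism $g$ as above gives
\[
2n'+\#Q'\ \ge\ n'+n+\delta(g)+\#\im g\ =\ n'+n+\#Q\ \ge\ 2n+\#Q .
\]
Equality forces $n=n'$ and $g$ bijective, so that $Q=Q'$. Moreover $\End(Q,n)=\Aut(Q)$. By proposition \ref{triangular}, $(K,\M)$ is stable.

We check the hypothesis of lemma \ref{contract}. For an object $x=(Q',n,b:Q'\to Q)$ of $u/Q$, choose an image factorization $Q'\to\im b\to Q$ in $J$. Put
\[
Tx=(\im b,\,n+\delta(b)),\qquad T'x=(\im b,\,0),\qquad t=(Q,0),
\]
each with its inclusion into $Q$. The pair $Tx$ is an object of $K$, since
\[
n+\delta(b)+\#\im b=n+\#Q'\le N(Q')\le N(\im b).
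\]
A morphism $g:x\to(Q'',n',b')$ induces an injection $\im b\to\im b'$, and
\[
n+\delta(b)\le n+\delta(g)+\delta(b')\le n'+\delta(b').
\]
So $T$ and $T'$ are functors. Take for $\eta$ the surjection onto the image, for $\zeta$ the identity of the image, and for $\xi$ its inclusion. Lemma \ref{contract} shows that $(J,\M)$ is stable.

Finally, let $g\in\Aut(Q)$ and let $\pi:I(-,a)\to Q$ be surjective. Then $g\pi=\pi f$ for some $f\in\End(a)$. If $f^n=f^{n+1}$, then $g^n\pi=g^{n+1}\pi$, and so $g=1$.
\end{proof}

\begin{thm}\label{positive}
Let $\D$ be a stable simplicial descent category. Then $(I,\D)$ is stable in each of the following cases:
\begin{enumerate}
\item[(a)] $I$ is lower finite and aperiodic;
\item[(b)] $\kappa$ is uncountable, $\D$ is $\kappa$-closed and $I$ is lower $\kappa$-small.
\end{enumerate}
The categories $Ho(I,\D)$ are then triangulated, and so are the restriction functors between them.
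\end{thm}

\begin{proof}
Part (a) follows from lemma \ref{model} and proposition \ref{groups}.

For (b), let $K$ be the category of functors $\sigma:[n]\to I$, with the injective monotone maps over $I$ as morphisms, and put $u(\sigma)=\sigma(n)$. Proposition \ref{triangular} applies to $K$ with $\deg\sigma=n$. The objects of $u/i$ are the strings $a_0\to\dots\to a_n\to i$. There are fewer than $\kappa$ of them, as $\kappa$ is regular and uncountable. Let $T$ send such a string to $a_0\to\dots\to a_n\to i\xrightarrow{1}i$, and let $T'$ be constant at $t=(i\xrightarrow{1}i)$. Let $\eta$ be the inclusion $[n]\subset[n+1]$, let $\zeta$ be the inclusion of the last vertex, and let $\xi=1$. Then lemma \ref{contract} applies.

The last assertion is theorem \ref{source}(b).
\end{proof}

\section{The additive case}

\begin{prop}\label{finitegroup}
If $\A$ is additive and $G$ is a finite group, then $(G,\M)$ is stable.
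\end{prop}

\begin{proof}
Assume $G\ne1$ and put $\Lambda=\Z G$. A \emph{lattice} is a $\Lambda$-module that is free of finite rank over $\Z$. Let $\mc U$ be the category of right lattices, and write $h_U=\Hom_\Lambda(-,U)$ for $U\in\mc U$. Since $\mc U$ has kernels, the finitely presented additive presheaves on $\mc U$ are closed under kernels and cokernels. Each of them has a resolution $0\to h_{U''}\to h_{U'}\to h_U$ \cite{A1}. The presheaf $N=h_\Lambda$ carries a left action of $G$.

\emph{We claim that some $G$-presheaf $N\oplus N'$ has a finite filtration with quotients $V\otimes P$, where $V$ is a left lattice and $P$ is a finitely presented presheaf with trivial action.}

Let $H$ be a Sylow subgroup, of order $n$, and let it act on $\Z H\otimes N$ through the first factor. The maps $e(h\otimes x)=hx$ and $t(x)=\sum_hh\otimes h^{-1}x$ are equivariant, and $et=n$ is injective on $N$. So there is an exact sequence
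\[
0\to\Z H\otimes N\to N\oplus\mathrm{coker}\,t\to N/nN\to0 .
\]
The augmentation ideal of $(\Z/n)H$ is nilpotent, so $N/nN$ has a finite filtration whose quotients are finitely presented and have trivial action. Inducing to $G$ proves the claim for $\Z G\otimes_{\Z H}N$, with $V=\Z G$ or $\Z[G/H]$. The indices of the Sylow subgroups have greatest common divisor $1$. By transfer, $N$ is a direct summand of $\bigoplus_H\Z G\otimes_{\Z H}N$, and the claim follows.

Resolve each $V$ by finitely generated free $\Lambda$-modules, and each $P$ as above. Tensor these resolutions and apply the horseshoe lemma. We obtain a resolution $C$ of $N\oplus N'$ whose underlying graded object is
\[
C=\bigoplus_{k=1}^mV_k\otimes h_{U_k},\qquad U_k\neq0 .
\]
Here each $V_k$ is a nonnegative complex of finitely generated free $\Lambda$-modules. The differential is the sum of the maps $d_{V_k}\otimes1$ and of components from summand $k$ to summands $l>k$. The latter are matrices with entries in $\Lambda\otimes\Hom_\Lambda(U_k,U_l)$.

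Let $K$ be the linear shape with objects $1,\dots,m$ and
\[
K(k,k)=\Z,\qquad K(k,l)=\Hom_\Lambda(U_k,U_l)\ \ (k<l),\qquad K(k,l)=0\ \ (k>l).
\]
By proposition \ref{triangular}, $(K,\M)$ is stable. The functor $K\to\mc U$ is faithful, so the same matrices define a complex $\widetilde C=\bigoplus_kV_k\otimes K(-,k)$ of $G$-presheaves on $K$. Let $\Gamma$ be the Dold--Kan functor from complexes to simplicial objects. Define $\alpha:(G,\M)\to(K,\M)$ and $\beta:(K,\M)\to(G,\M)$ by
\[
(\alpha X)(k)=\big|\,q\mapsto U_k\otimes\Lambda^{\otimes q}\otimes X\big|,\qquad
\beta Y=\big|\Gamma\widetilde C\otimes_KY\big| .
\]
The first formula is the two-sided bar construction. In the second, $(V\otimes K(-,k))\otimes_KY$ means $V\otimes Y(k)$. Only finite sums occur, so both functors preserve equivalences and commute with $\Sigma$.

We have $\beta\alpha X=|B\otimes_\Lambda X|$, where $B$ is the diagonal of
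\[
(p,q)\mapsto(\Gamma C(\Lambda))_p\otimes\Lambda^{\otimes q}\otimes\Lambda .
\]
Thus $B$ is a simplicial resolution of the bimodule $\Lambda\oplus N'(\Lambda)$ by finitely generated free bimodules. It is therefore simplicially homotopy equivalent to the sum of the bar resolution of $\Lambda$ and such a resolution $B'$ of $N'(\Lambda)$. This gives natural equivalences between $\beta\alpha X$, $\br X\oplus\gamma X$ and $X\oplus\gamma X$, where $\gamma X=|B'\otimes_\Lambda X|$. Lemma \ref{retract} finishes the proof.
\end{proof}

Lemma \ref{model} and propositions \ref{groups} and \ref{finitegroup} give the next result.

\begin{thm}\label{additive}
Let $\D$ be a stable simplicial descent category whose underlying category is additive. For every lower finite $I$, the category $(I,\D)$ is stable and $Ho(I,\D)$ is triangulated.
\end{thm}

\section{Unstable diagram categories}

Fix a skeletal category $I$ and an infinite regular cardinal $\kappa$. We construct a stable category $\D_I$ whose objects are simplicial chain complexes with extra data. An equivalence can simplify the extra data of any one object, but in general this cannot be done compatibly over $I$.

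First we define a category $P$, enriched in pointed sets, whose objects have \emph{levels} $\alpha<\kappa$. Presheaves on $P$ take values in pointed sets and preserve zero maps. The part of level $0$ is $I$, with zero morphisms adjoined. For $0<\alpha<\kappa$, choose a representative $Q$ of each isomorphism class of presheaves on $P_{<\alpha}$ generated by fewer than $\kappa$ elements. Add an object $[Q]$ of level $\alpha$, with
\[
P(p,[Q])=Q(p)\quad(p\in P_{<\alpha}),\qquad P([Q],[Q])=\{0,1\}.
\]
All other morphisms from $[Q]$ to objects of level $\le\alpha$ are zero. Thus \emph{a nonzero morphism out of an object of positive level is an identity or raises the level.}

Let $\mc B$ be the category of wedges of fewer than $\kappa$ representable presheaves $h_p$. For $U\in\mc B$, let $U^+\subseteq U|_I$ be the restriction of the wedge of the summands of positive level. It is functorial in $U$.

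\begin{lema}\label{small}
Each $U\in\mc B$ has fewer than $\kappa$ nonzero elements over objects of positive level, and $U|_I$ is generated by fewer than $\kappa$ elements.
\end{lema}

\begin{proof}
Both properties pass to quotients and to wedges of fewer than $\kappa$ presheaves. They hold for $h_p$ when $p$ has level $0$. Apart from its identity element, $h_{[Q]}$ is a quotient of such a wedge of representables of lower level. Now use induction on the level.
\end{proof}

\begin{defi}
Let $\mc C$ be the category of unbounded chain complexes of abelian presheaves on $I$. Let $\widetilde\Z$ denote the reduced free abelian group. The category $\A_I$ has as objects the quadruples
\[
U\in\mc B,\qquad M\in\mc C,\qquad\varphi:\widetilde\Z[U|_I]\to H_0M,\qquad\psi:M\to\widetilde\Z[U|_I/U^+],
\]
where the target of $\psi$ lies in degree $0$. Its morphisms are the pairs of maps commuting with $\varphi$ and $\psi$.

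Put $\D_I=\simp\A_I$, with the diagonal as simple functor. Let $F:\D_I\to\mc C$ send an object to $\Tot M_\bullet$, the direct sum total complex of the normalization of $M_\bullet$. The equivalences of $\D_I$ are the maps that $F$ takes to quasi-isomorphisms.
\end{defi}

\begin{prop}\label{example}
$\D_I$ is a $\kappa$-closed stable simplicial descent category, and $F$ induces an equivalence of $Ho\D_I$ with the derived category of abelian presheaves on $I$.
\end{prop}

\begin{proof}
The category $\A_I$ has a zero object and componentwise coproducts of fewer than $\kappa$ objects, and $F$ preserves them. This gives (S1)--(S3) for such coproducts. In (S4) and (S5) we take identities.

By the Eilenberg--Zilber theorem, $F\s Z$ is naturally homotopy equivalent to $\Tot(n\mapsto FZ_n)$. The functor $\Tot$ preserves degreewise quasi-isomorphisms, by the skeletal filtration. It takes simplicial cones to mapping cones. Reversing the simplicial order only changes signs in its differential. Hence (S6)--(S8) hold.

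The functor $F$ is exact when the cofibrations of $\mc C$ are the monomorphisms, and it reflects equivalences. We check (Ap). The right adjoint of $\Tot$ is given by $(RN)_n=\Hom(C_*\Delta[n],N)$, where $C_*$ denotes normalized chains. The map $cN\to RN$ is a degreewise homotopy equivalence. So $H_0(RN)_\bullet$ is constant, and the counit $\Tot RN\to N$ is a quasi-isomorphism.

Let $A=(U_\bullet,M_\bullet,\varphi,\psi)$, and let $g:FA\to N$ have adjoint $M_\bullet\to RN$. Choose $0<\alpha<\kappa$ above the levels of all summands of $U_0$. The presheaf $\pi_0U_\bullet$ vanishes in levels $\ge\alpha$, and its restriction $Q$ to $P_{<\alpha}$ has fewer than $\kappa$ generators. We thus have a map $\pi_0U_\bullet\to h_{[Q]}$ which is bijective over $I$. The composite
\[
\widetilde\Z[U_\bullet|_I]\to H_0M_\bullet\to H_0(RN)_\bullet
\]
has constant target, so it factors through a map $\varphi'$ defined on $\widetilde\Z[h_{[Q]}|_I]$. Since $h_{[Q]}^+=h_{[Q]}|_I$, we obtain a morphism
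\[
A\to B=(c\,h_{[Q]},RN,\varphi',0).
\]
The counit $FB\to N$ is an equivalence extending $g$, which proves (Ap).

By theorem \ref{approx}, $F$ induces an equivalence. It takes $\Sigma$ to the shift, so $\D_I$ is stable.
\end{proof}

Let $X\in(I,\D_I)$ be the simplicially constant diagram
\[
X(i)=(h_i,\ \Z[I(-,i)],\ 1,\ 1).
\]
We call functors $I^{op}\times I\to\mathrm{Ab}$ \emph{bimodules}. Then $FX$ is the bimodule $\Z[I(-,-)]$.

Suppose that $Ho(I,\D_I)$ is additive. By theorem \ref{source}(a) we can write $-1_X=w^{-1}f$, where $f,w:X\to Y=(U,M,\varphi,\psi)$ and $w$ is an equivalence. The functor from $Ho(I,\D_I)$ to the derived category of bimodules induced by $F$ preserves finite coproducts. So it is additive, and $Ff=-Fw$ there.

Consider the pointed simplicial sets $B(a,i)=U(i)(a)$ and $B^+(a,i)=U(i)^+(a)$. Morphisms of $I$ act on the left in $i$ and on the right in $a$. The map $\varphi$ induces
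\[
r:\pi_0B\to H_0FY\xrightarrow{\ (H_0Fw)^{-1}}\Z[I(-,-)],
\]
which we also evaluate on simplices. It commutes with both actions, vanishes on the base point, and satisfies
\[
r(w(g))=g,\qquad r(f(g))=-g .
\]
The map $\psi$ induces $FY\to C_*(B,B^+)$. Composing with it shows that the maps
\[
w_*,\ -f_*:\ \Z[I(-,-)]\to C_*(B,B^+)
\]
agree in the derived category of bimodules.

\begin{lema}\label{key}
Let $G$ be a subgroup of the semigroup $\End(a)$, with neutral element $e$. Put
\[
S=\{y\in B(a,a):\ eye=y,\ r(y)=e\},\qquad S^+=S\cap B^+(a,a),
\]
and let $G$ act on these simplicial sets by conjugation. Then the augmentation $C_*S^+\to\Z$ has a section in the derived category of $\Z G$.
\end{lema}

\begin{proof}
The functor $N\mapsto eN(a,a)e$, with the conjugation action, is exact from bimodules to $\Z G$-modules. Apply it to $w_*=-f_*$. Precompose with the invariant element $e$ and project onto $C_*(S,S^+)$. The projection is an equivariant chain map, because $S$ is an invariant union of components of $eB(a,a)e$.

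The vertex $w(e)$ lies in $S$, and $f(e)$ does not. So the composite
\[
\Z\xrightarrow{\ w(e)\ }C_*S\to C_*(S,S^+)
\]
vanishes in the derived category. Hence $w(e)$ lifts to $C_*S^+$, and the lift is a section.
\end{proof}

\begin{prop}\label{negative}
If $Ho(I,\D_I)$ is additive, then $I$ is lower $\kappa$-small. If moreover $\kappa=\aleph_0$, then $I$ is aperiodic.
\end{prop}

\begin{proof}
Lemma \ref{key} for $G=\{1_a\}$ shows that $S^+$ has a vertex. So for each $a$ there are an object $p_a$ of positive level, a morphism $t_a:a\to p_a$ and an element $z_a\in U_0(a)(p_a)$ with $r(z_at_a)=1_a$.

Fix $i$. For $g:a\to i$ we have $r((gz_a)t_a)=g$. Hence $g\mapsto gz_a$ embeds $I(a,i)$ in the set of nonzero elements of $U_0(i)(p_a)$. By lemma \ref{small}, all Hom sets of $I$ have fewer than $\kappa$ elements. Also, fewer than $\kappa$ objects of $P$ occur as $p_a$ with $I(a,i)\neq\emptyset$.

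The corresponding presheaves $h_{p_a}|_I$ are generated over a common set $T$ of fewer than $\kappa$ objects of $I$. For each such $a$, write $t_a=t'x$ with $x:a\to b$ and $b\in T$. Then $1_a=r(z_at')\,x$ in $\Z[\End(a)]$, so $x$ has a left inverse in $I$. Thus $a$ is the image of an idempotent of $\End(b)$, and this idempotent determines $a$. So fewer than $\kappa$ objects map to $i$, and $I$ is lower $\kappa$-small.

Now let $\kappa=\aleph_0$, and suppose that $I$ is not aperiodic. Then some finite semigroup $\End(a)$ contains a nontrivial cyclic group $G$. Take $S$ as in lemma \ref{key}, and fix wedge decompositions of the $U_n(a)$. A simplex $y\in S$ is a nonzero element $t:a\to p$ of a unique summand $h_p$. Call $t$ the \emph{type} of $y$, and call the level of $p$ the \emph{level} of $y$.

The simplicial operators and the left action come from morphisms of $\mc B$. So they do not lower levels, and if they preserve a positive level they preserve the type. The right action of $g$ changes the type $t$ to $tg$. Hence the simplices of level $\ge k$ form an invariant simplicial subset $S^k$, and $S^1=S^+$. As $U_0(a)$ has finitely many summands, $S^{m+1}$ has no vertices for some $m$, and is therefore empty.

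For $k\ge1$, the complex $C_*(S^k,S^{k+1})$ is a direct sum of subcomplexes indexed by types. Conjugation by $g$ is invertible, so it preserves levels, and it takes the summand of type $t$ to that of type $tg^{-1}$. This action on types is free. Indeed, if $y\in S$ has type $t=tg$, then $yg=y$, and applying $r$ gives $g=e$. So $C_*(S^k,S^{k+1})$ is induced from the trivial group.

Write $H^*(G,\Z)=\Z[\tau]/(|G|\tau)$, with $\deg\tau=2$. The class $\tau$ restricts to zero on the trivial group, so it annihilates $\mathrm{Ext}^*_{\Z G}(C,\Z)$ for every induced complex $C$. Hence $\tau^m$ annihilates $\mathrm{Ext}^*_{\Z G}(C_*S^+,\Z)$. By lemma \ref{key} this module has $H^*(G,\Z)$ as a retract. This contradicts $\tau^m\ne0$.
\end{proof}

\begin{thm}\label{main}
Let $I$ be a small skeletal category and $\kappa$ an infinite regular cardinal. The following are equivalent.
\begin{enumerate}
\item[(i)] $(I,\D)$ is stable for every $\kappa$-closed stable simplicial descent category $\D$.
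\item[(ii)] $Ho(I,\D)$ admits a triangulated structure for every such $\D$.
\item[(iii)] $Ho(I,\D)$ is additive for every such $\D$.
\item[(iv)] $I$ is lower $\kappa$-small and, if $\kappa=\aleph_0$, aperiodic.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{source}(b) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Propositions \ref{example} and \ref{negative} give (iii)$\Rightarrow$(iv). Theorem \ref{positive} gives (iv)$\Rightarrow$(i).
\end{proof}

A linear version of $\D_I$ shows that theorem \ref{additive} is sharp for monoids and for posets.

\begin{prop}\label{addneg}
Suppose that $(I,\D)$ is stable for every additive stable $\D$. Then $I$ has finite Hom sets. If $I$ has finitely many objects, or if all its endomorphisms are invertible, then $I$ is lower finite.
\end{prop}

\begin{proof}
Repeat the construction of $\D_I$ for $\kappa=\aleph_0$, with abelian groups in place of pointed sets. Thus $P$ is $\Z[I]$ in level $0$, $P([Q],[Q])=\Z$, and the symbol $\widetilde\Z$ is omitted. The resulting $\D_I$ is additive. Proposition \ref{example} and lemma \ref{small} keep their proofs. The first assertion of the lemma now says that $\bigoplus_pU(p)$, over all $p$ of positive level, is finitely generated.

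By hypothesis $X\cong\Sigma Z$ for some $Z$. Since $\Sigma Z$ vanishes in simplicial degree $0$, its component in $\mc B$ has $\pi_0=0$. So the unit of $\Tot\dashv R$ is compatible with $\varphi$, and it defines an equivalence $\Sigma Z\to Z'=(0,RF\Sigma Z,0,0)$. Choose equivalences $X\xrightarrow{w}Y\leftarrow Z'$, and define $U$ and $r$ as before.

The map $H_0FY\to\pi_0(U|_I/U^+)$ is zero, because it vanishes on $H_0FZ'$. Hence $w(1_a)$ is homologous to a finite sum $\sum_sz_st_s$, with $t_s:a\to p_s$ and $p_s$ of positive level. For $g:a\to i$ we get $g=\sum_sr((gz_s)t_s)$. The groups $U_0(i)(p_s)$ are finitely generated, so $I(a,i)$ is finite.

The objects $p_s$ with $gz_s\ne0$ lie in a finite set depending only on $i$. The corresponding $h_{p_s}|_I$ are generated over a finite set $T$ of objects, also depending only on $i$. So $g=g\epsilon$, where $\epsilon$ is a linear combination of endomorphisms of $a$ that factor through $T$. In particular such an endomorphism exists. If all endomorphisms are invertible, it follows that $a\in T$.
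\end{proof}

\begin{obs}
For additive $\D$ and arbitrary $I$ we do not determine the optimal condition. Theorem \ref{additive} gives a sufficient one and proposition \ref{addneg} a necessary one.
\end{obs}

\begin{ejs}\mbox{}

\textbf{Ordered sets.} Stability always passes to diagrams over a poset $I$ if and only if every element has finitely many predecessors. This holds for $\omega$. It fails for $\omega+1$ and $\omega^{op}$, even among additive categories.

\textbf{Monoids.} Stability always passes to objects with an action of a monoid if and only if the monoid is finite and aperiodic. Among additive categories the exact condition is finiteness.

\textbf{Simplicial objects.} The truncations of $\Delta$ are finite and aperiodic, so truncated simplicial and cosimplicial objects in a stable $\D$ have a triangulated homotopy category. The localization of $\simp\D$ at the degreewise equivalences need not be additive.

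\textbf{Exact coproducts.} If $\D$ is stable and has exact countable coproducts, then $Ho(I,\D)$ is triangulated for all countable $I$ and for $I=\omega_1$, but not always for $I=\omega_1+1$. If $\D$ has all exact coproducts, it is triangulated for every small $I$.
\end{ejs}

\end{document}
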